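\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\newcommand\calM{\mathcal{M}}
\newcommand\calS{\mathcal{S}}
\newcommand\calT{\mathcal{T}}
\newcommand\calU{\mathcal{U}}
\newcommand\dom{\mathit{dom}}
\newcommand\id{\mathit{id}}
\newcommand\rd{\overrightarrow{d}}
\newcommand\N{\mathbb{N}}
\newcommand\blank{\mathsf{b}}

\title{Edit Distance of Infinite-Valued Transducers}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
Two transducers are at edit distance at most $k$ if, on every input, each output of either one is within $k$ edits of an output of the other. This distance is known to be computable when both transducers are finite-valued. Call a transducer \emph{tame} if each input has polynomially many outputs, of boundedly many different lengths. We show that the edit distance is computable as soon as \emph{one} of the two transducers is tame. Neither condition can be dropped. In particular, we prove that finiteness of the edit distance is undecidable for letter-to-letter transducers, even when one of them is fixed, although their equivalence is decidable. It follows that almost reflexivity of synchronous relations, in the sense of Choffrut and Pighizzini, is undecidable for edit distance. In contrast, we show that one can decide whether the distance between two letter-to-letter transducers is sublinear in the length of the input.
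\end{abstract}

\section{Introduction}

A finite state transducer reads a word and writes a word. When it is nondeterministic, it assigns a set of outputs to each input, so it can describe a specification as well as a program. Comparing two transducers is therefore a basic task in verification. In general even their equivalence is undecidable, already over a unary output alphabet~\cite{Ibarra78}.

Two classical restrictions make equivalence decidable. A \emph{finite-valued} transducer has boundedly many outputs on each input. A \emph{letter-to-letter} transducer writes one letter for each letter it reads; it may have exponentially many outputs, and it is the usual model for specifications of reactive systems. Weber~\cite{Weber92} gave a common explanation for both cases. Equivalence is decidable for all transducers of \emph{finite length-degree}, those whose outputs on each input have boundedly many different lengths.

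The edit distance refines equivalence by asking how many edits separate the outputs of two transducers in the worst case. Aiswarya, Manuel and Sunny~\cite{AMS24} introduced it and computed it for functional transducers, and Filiot et al.~\cite{FJMS25} used it to study approximate versions of classical problems. Mathew and Sunny~\cite{MS26} computed it for pairs of finite-valued transducers. They also proposed its one-sided version, the \emph{relative distance}, for approximate verification, and asked about broader classes of rational relations. (The comparison of nondeterministic transducers in~\cite{DHJV26} is different: it requires \emph{all} pairs of outputs to be close.)

So far, computability of the edit distance has gone together with decidability of equivalence, and one may expect it to hold throughout Weber's class. We show that it does not, and we identify a condition under which it does. Call a transducer \emph{tame} if it has finite length-degree and its number of outputs is polynomial in the length of the input. Within Weber's class, the only alternative to polynomial growth is exponential growth. Our results hold for the Levenshtein, longest common subsequence and Damerau--Levenshtein distances.
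\begin{enumerate}
\item The edit distance between an \emph{arbitrary} transducer and a tame one is computable (\Cref{th:tame}). This contains the computability theorem of~\cite{MS26}.
\item There is a fixed letter-to-letter transducer $\calS$ for which it is undecidable whether a given letter-to-letter transducer is at finite distance from $\calS$ (\Cref{th:undec}). Approximate verification against a fixed regular safety specification is undecidable as well.
\item The distance between two letter-to-letter transducers on inputs of length at most $n$ is either $o(n)$ or $\Omega(n)$, and one can decide which (\Cref{th:sublinear}).
\end{enumerate}
\Cref{table:results} shows that both conditions in the definition of tameness are needed.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Transducers & Is the distance at most $k$? & The distance \\
\hline
both finite-valued & decidable~\cite{MS26} & computable~\cite{MS26}\\
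one tame, one arbitrary & decidable & computable (\Cref{th:tame})\\
both letter-to-letter & decidable & uncomputable (\Cref{th:undec})\\
both with $O(n)$ outputs & undecidable for $k=0$~\cite{Ibarra78} & uncomputable\\
\hline
\end{tabular}
\caption{Computability of the edit distance.}
\label{table:results}
\end{table}

The second result also answers an older question. Choffrut and Pighizzini~\cite{CP02} call a relation \emph{almost reflexive} if every word of its domain is related to a word at bounded distance, and likewise for its range. They settled all but two of the cases they considered. In particular, the property is undecidable for deterministic rational relations, and decidable for synchronous relations under Hamming distance. To our knowledge, the case of synchronous relations under edit distance has remained open. We show that it is undecidable (\Cref{cor:reflexive}).

The method of~\cite{MS26} compares finitely many functional components by pumping their loops. A tame transducer has no such decomposition, and pumping a sequence of loops may fail to reveal an infinite distance (\Cref{ex:nested}). We use nested loops instead, in the manner of the $\sharp$-expressions and the stabilisation operation developed for distance automata~\cite{Hashiguchi90,Leung91,Simon94,Colcombet13}. That theory does not apply directly, since an alignment may shift one output against the other by an amount that no fixed automaton can store. Our main step is a stabilisation governed by conjugacy, which accounts for all shifts at once. For letter-to-letter transducers the shift is the source of undecidability: a shift by $\delta$ lets an automaton check a computation that uses space $\delta$.

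\section{Preliminaries}

We write $[k]$ for $\{1,\dots,k\}$, $|w|$ for the length of a word $w$, and $w[i]$ for its $i$-th letter. For a relation $R$, we put $R(w)=\{v\mid (w,v)\in R\}$ and $\dom(R)=\{w\mid R(w)\neq\emptyset\}$. Binary relations on a set are multiplied by composition, from left to right.

\subparagraph*{Finite state transducers.}
A transducer from $A^*$ to $B^*$ has a finite set $Q$ of states, sets $I,F\subseteq Q$ of initial and final states, a finite set of transitions in $Q\times A\times B^*\times Q$, and a final output in $B^*$ for each final state. The input and the output of a run are obtained by concatenation along its transitions. A \emph{loop} at $q$ is a run from $q$ to $q$. A run from $I$ to $F$ is \emph{accepting}, and it relates its input to its output followed by the final output. We identify a transducer with the relation so defined. It is \emph{trim} if every state lies on an accepting run.

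Thus our transducers are real-time. This excludes only the rational relations in which some input has infinitely many outputs, and these are at infinite distance from every real-time transducer.

\subparagraph*{Subclasses of rational relations.}
A transducer is \emph{letter-to-letter} if each transition outputs exactly one letter and all final outputs are empty. The \emph{length-degree} of $\calT$ is the supremum, over all $w$, of the number of different lengths of words in $\calT(w)$.

\begin{definition}[Tame transducer]
A transducer $\calT$ is \emph{tame} if its length-degree is finite and the cardinality of $\calT(w)$ is bounded by a polynomial in $|w|$.
\end{definition}

Finite-valued transducers and polynomially ambiguous letter-to-letter transducers are tame. The tame relation $a^n\mapsto\{a^ib^{n-i}\mid 0\le i\le n\}$ is at infinite distance from every finite-valued relation.

\begin{theorem}[Weber~\cite{Weber92}]\label{th:weber}
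It is decidable whether a transducer has finite length-degree. Such a transducer is effectively a finite union of transducers of length-degree at most one. Equivalence of transducers of finite length-degree is decidable.
\end{theorem}

\subparagraph*{Distances between words and relations.}
The distance $d_{lcs}$ counts insertions and deletions, $d_l$ also allows substitutions, and $d_{dl}$ further allows swaps of adjacent letters. Throughout, $d$ is any of the three. Since $d_{dl}\le d_l\le d_{lcs}\le 2d_{dl}$, we use $d_l$ whenever only finiteness or the order of growth matters.

\begin{definition}[Relative distance and distance]
For $R,S\subseteq A^*\times B^*$, let
\[
\rd(R,S)=\sup_{(w,u)\in R}\ \inf_{v\in S(w)} d(u,v),
\qquad
d(R,S)=\max\bigl\{\rd(R,S),\rd(S,R)\bigr\},
\]
where $\inf\emptyset=\infty$ and $\sup\emptyset=0$.
\end{definition}
This is the distance studied in~\cite{MS26}. When $R$ is a function, $\rd$ is the relative distance defined there.

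\begin{proposition}\label{prop:cut}
Suppose that $d_l(u,v)\le k$.
\begin{enumerate}
\item If $u=u_1\cdots u_m$, then all but at most $k$ of the factors $u_i$ occur in $v$, each displaced by at most $k$ from its position in $u$.
\item Let $u=u_1u_2u_3$ and $v=v_1v_2v_3$. If $|u_1|-|v_1|$ and $|u_1u_2|-|v_1v_2|$ are at most $\ell$ in absolute value, then $d_l(u_2,v_2)\le 3k+2\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
Cutting an optimal alignment at the boundaries of the $u_i$ gives $v=v'_1\cdots v'_m$ with $\sum_i d_l(u_i,v'_i)\le k$. This proves (1). In (2), each endpoint of $v'_2$ is within $k+\ell$ of the corresponding endpoint of $v_2$, so $d_l(v'_2,v_2)\le2(k+\ell)$.
\end{proof}

\subparagraph*{Conjugacy.}
Words $x,y$ are \emph{conjugate}, written $x\sim y$, if $x=st$ and $y=ts$ for some words $s,t$. Equivalently, $xz=zy$ for some word $z$, and then $d_l(x,y)\le2|z|$. Words that are not conjugate are not conjugate in the free group either. By conjugacy separability of free groups~\cite[Proposition~I.4.8]{LS77}, some morphism into a finite group maps them to non-conjugate elements.

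\begin{proposition}\label{prop:power}
If $d_l(x^m,y^m)<m$, then $x\sim y$.
\end{proposition}
\begin{proof}
Comparing lengths gives $|x|=|y|$. By \Cref{prop:cut}(1), $x$ is a factor of $y^m$. Every factor of $y^m$ of length $|y|$ is conjugate to $y$.
\end{proof}

The next statement follows from the common witness theorem of~\cite{AMSconj}. We include a short proof by counting.

\begin{proposition}\label{prop:witness}
Let $P\subseteq B^*\times B^*$ be closed under componentwise concatenation. If $x\sim y$ for all $(x,y)\in P$, then $d_l$ is bounded on $P$.
\end{proposition}
\begin{proof}
If the first components commute pairwise, they are powers of one word $\rho$. Every conjugate of $\rho^n$ is within distance $2|\rho|$ of $\rho^n$, and we are done.

Otherwise, multiplying two elements of $P$ in both orders gives $(x_0,y_0),(x_1,y_1)\in P$ with $x_0\ne x_1$ and $|x_0|=|x_1|=\ell$. Fix $(x,y)\in P$. For $b\in\{0,1\}^n$, the words $u_b=xx_{b_1}\cdots x_{b_n}$ and $v_b=yy_{b_1}\cdots y_{b_n}$ are conjugate and have length $m=|x|+n\ell$. So there is an integer $r_b$ with $|r_b|\le m/2$ such that $u_b[i]=v_b[i+r_b]$ whenever both indices lie in $[m]$.

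Suppose that $r_b=r\ge\ell$. If $(n-j)\ell\ge r$, then $x_{b_j}$ can be read at a known position of $y_{b_{j+1}}\cdots y_{b_n}$, so $b_j$ is determined by the later bits. Hence at most $2^{\lceil r/\ell\rceil}$ sequences $b$ have $r_b=r$. The case $r\le-\ell$ is symmetric. Altogether, only $O(n2^{n/2})$ sequences have $|r_b|\ge\ell$. For large $n$ some sequence therefore has $|r_b|<\ell$, and this gives $d_l(x,y)\le2\ell$.
\end{proof}

\subparagraph*{Idempotents.}
Let $e$ be a relation on a finite set $Q$ with $ee=e$. A path with $|Q|+2$ steps repeats an inner vertex, so
\begin{equation}\label{eq:idem}
(p,q)\in e\quad\Longrightarrow\quad (p,r),(r,r),(r,q)\in e\ \text{ for some } r\in Q.
\end{equation}

\begin{theorem}[Simon~\cite{Simon90}]\label{th:simon}
For every finite semigroup $M$ there is a number $h$ such that each nonempty sequence over $M$ labels the leaves of an ordered tree of height at most $h$ with the following properties. Each inner node has at least two children and is labelled by the product of their labels. If it has three or more children, they are all labelled by the same idempotent.
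\end{theorem}

\section{Computing distance of tame transducers}

We first describe tameness by a property of loops. We then reduce the distance to the relative distance, which is computed in \Cref{sec:relative}. A transducer is \emph{loop-functional} if any two loops at the same state with the same input have the same output.

\begin{lemma}\label{lem:loop}
A trim transducer of finite length-degree is tame iff it is loop-functional. If it is not tame, it has $2^{\Omega(n)}$ outputs on some input of length at most $n$. Tameness is decidable.
\end{lemma}
\begin{proof}
Suppose that two loops at a state read $x$ and write $\beta\ne\beta'$. Extend them to accepting runs on inputs $w_1x^nw_2$. If $|\beta|\ne|\beta'|$, these inputs have outputs of $n+1$ different lengths, which is excluded. So $|\beta|=|\beta'|$, and they have $2^n$ different outputs.

Conversely, let the transducer be loop-functional. Two runs inside a strongly connected component with the same endpoints and input have the same output, as one sees by appending a return path. So the output of an accepting run on $w$ is determined by its endpoints and by the transitions that change component, together with their positions. There are fewer than $|Q|$ such transitions, hence polynomially many outputs.

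Finally, loop-functionality amounts to one functionality test~\cite{GI83} per state, and finite length-degree is decidable by \Cref{th:weber}.
\end{proof}

\begin{lemma}\label{lem:inherit}
If $\calS$ is tame and $\rd(\calT,\calS)<\infty$, then $\calT$ is tame.
\end{lemma}
\begin{proof}
For some $k$, each $\calT(w)$ is covered by the balls of radius $k$ around the words of $\calS(w)$. These words have length $O(|w|)$. So each ball contains polynomially many words, of at most $2k+1$ lengths.
\end{proof}

\Cref{th:relative} below computes the relative distance from any transducer to a tame one. It yields our first main result.

\begin{theorem}\label{th:tame}
Given an arbitrary transducer $\calT$ and a tame transducer $\calS$, the distance $d(\calT,\calS)\in\N\cup\{\infty\}$ is computable, for each $d\in\{d_l,d_{lcs},d_{dl}\}$.
\end{theorem}
\begin{proof}
Compute $\rd(\calT,\calS)$. If it is infinite, so is $d(\calT,\calS)$. Otherwise $\calT$ is tame by \Cref{lem:inherit}, and $\rd(\calS,\calT)$ can be computed too.
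\end{proof}

\section{Computing relative distance}\label{sec:relative}

\begin{theorem}\label{th:relative}
Given an arbitrary transducer $\calT$ and a tame transducer $\calS$, the relative distance $\rd(\calT,\calS)$ is computable.
\end{theorem}

We show that $\rd(\calT,\calS)\le k$ is decidable for each $k$ (\Cref{lem:threshold}). We then define finite, checkable certificates, and show that one exists iff $\rd(\calT,\calS)=\infty$ (\Cref{lem:sound,lem:complete}). The theorem follows by testing $k=0,1,2,\dots$ while searching in parallel for a certificate.

\subsection{Deciding $k$-finiteness of relative distance}

\begin{lemma}\label{lem:threshold}
Given $k\in\N$, a transducer $\calT$ and a transducer $\calS$ of finite length-degree, it is decidable whether $\rd(\calT,\calS)\le k$.
\end{lemma}
\begin{proof}
Performing at most one edit is a rational relation. Composing $\calS$ with $k$ copies of it gives a transducer $\calS^{(k)}$ of finite length-degree, and $\rd(\calT,\calS)\le k$ iff $\calT\subseteq\calS^{(k)}$. This inclusion holds iff $\calT$ has finite length-degree and $\calT\cup\calS^{(k)}$ is equivalent to $\calS^{(k)}$. Apply \Cref{th:weber}.
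\end{proof}

\subsection{Certificates of infinite relative distance}

The following example shows why certificates need nested loops.

\begin{example}\label{ex:nested}
On input $w=a^{n_1}b\cdots a^{n_m}b$, let $\calS$ either replace one of the factors $a^{n_i}$ by $c^{n_i}$, or replace every $b$ by $c$. This transducer is tame. The Levenshtein distance from $w$ to the nearest word of $\calS(w)$ is $\min\{m,n_1,\dots,n_m\}$, which is unbounded on the inputs $(a^nb)^n$. It is bounded on every family of inputs $x_0y_1^nx_1\cdots y_t^nx_t$. Indeed, if some $y_j$ contains $b$ then some $n_i$ stays bounded, and otherwise $m$ does.
\end{example}

\subparagraph*{A normal form.}
As in~\cite{AMS24,MS26}, we write runs into the input. Here the run of $\calT$ supplies the word to be approximated, while the runs of $\calS$ serve only to predict output lengths.

\begin{lemma}\label{lem:normal}
Given $\calT$ and a tame $\calS$, one can construct a morphism $f:\Gamma^*\to B^*$, a disjoint union $\calU=\calU_0\cup\dots\cup\calU_m$ of transducers with empty final outputs, morphisms $\lambda_0,\dots,\lambda_m:\Gamma^*\to(\N,+)$ and a constant $c$ such that:
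\begin{description}
\item[(N1)] $\rd(\calT,\calS)=\sup_{x\in\Gamma^+}\inf_{v\in\calU(x)}d(f(x),v)$;
\item[(N2)] $\calU$ is loop-functional;
\item[(N3)] if a prefix of an accepting run of $\calU_j$ reads $x$ and writes $v$, then $\bigl||v|-\lambda_j(x)\bigr|\le c$.
\end{description}
\end{lemma}
\begin{proof}
By \Cref{th:weber}, write $\calS=\calS_1\cup\dots\cup\calS_m$, where each $\calS_j$ has length-degree at most one. Append an end marker to all inputs, move the final outputs onto the transitions that read it, and trim. Each $\calS_j$ is tame, hence loop-functional by \Cref{lem:loop}.

A letter of $\Gamma$ is a tuple $(a,t,t_1,\dots,t_m)$, where $t$ is a transition of $\calT$ reading $a$, and $t_j$ is a transition of $\calS_j$ reading $a$ or the symbol $\bot$. Its image under $f$ is the output of $t$. For $j\in[m]$, its image under $\lambda_j$ is the output length of $t_j$, or $0$ if $t_j=\bot$. Call $x\in\Gamma^*$, with first track $w$, \emph{valid} if its $t$-track is an accepting run of $\calT$ and, for each $j$ with $w\in\dom(\calS_j)$, its $t_j$-track is an accepting run of $\calS_j$. The valid words form a regular language.

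For $j\in[m]$, let $\calU_j$ run $\calS_j$ on the first track, in parallel with a deterministic automaton for the valid words. Let $\calU_0$ be a deterministic automaton for the invalid words that writes $f(\gamma)$ on reading $\gamma$, and put $\lambda_0(x)=|f(x)|$. Then $\calU(x)=\calS(w)$ for valid $x$, and $\calU(x)=\{f(x)\}$ otherwise. The pairs $(w,f(x))$ with $x$ valid are exactly the pairs of $\calT$, which gives (N1). Loops of $\calU_j$ project to loops of $\calS_j$, and $\calU_0$ is deterministic, which gives (N2).

Property (N3) is clear for $j=0$. For $j\ge1$, an accepting run of $\calU_j$ provides two accepting runs of $\calS_j$ on the same word: the simulated one, and the one on the $t_j$-track. After any prefix, both can be completed to accepting runs on a common word of length less than $n_j^2$, where $n_j$ is the number of states of $\calS_j$. The completed outputs have equal lengths. So the partial outputs differ in length by at most $n_j^2$ times the longest output of a transition.
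\end{proof}

Fix these data for the rest of the section, and let $Q,I,F$ be the sets of all, initial and final states of $\calU$. The \emph{cost} of a run with input $x$ and output $v$ is $d_l(f(x),v)$. Cost is subadditive under concatenation of runs. By (N1), the relative distance is finite iff all nonempty words have accepting runs of uniformly bounded cost.

\subparagraph*{Terms.}
A state $r$ is \emph{good for} $y\in\Gamma^+$ if it has a loop on $y$ whose output is conjugate to $f(y)$. By (N2), all loops at $r$ on $y$ have the same output. For an idempotent relation $e$ on $Q$, let
\[
e\langle y\rangle=\{(p,q)\mid (p,r),(r,r),(r,q)\in e\text{ for some $r$ that is good for }y\}.
\]
It is immediate that
\begin{equation}\label{eq:absorb}
e\langle y\rangle\subseteq e
\qquad\text{and}\qquad
e\cdot e\langle y\rangle=e\langle y\rangle\cdot e=e\langle y\rangle.
\end{equation}

\begin{definition}[Terms and certificates]
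A \emph{term} $E$ has a \emph{base word} $w(E)\in\Gamma^+$ and a \emph{value} $[E]\subseteq Q\times Q$, defined as follows.
\begin{itemize}
\item A letter $a\in\Gamma$ is a term. Its base word is $a$, and $[a]$ is the set of pairs joined by a transition on $a$.
\item If $E_1,E_2$ are terms, so is $E_1E_2$, with base word $w(E_1)w(E_2)$ and value $[E_1][E_2]$.
\item If $E_1,H,E_2$ are terms with the same idempotent value $e$, then $E_1H^\sharp E_2$ is a term, with base word $w(E_1)w(E_2)$ and value $e\langle w(H)\rangle$.
\end{itemize}
An \emph{expansion} of a term is a word obtained by replacing each occurrence of $\sharp$ by a positive integer exponent. A \emph{certificate} is a term whose value is disjoint from $I\times F$.
\end{definition}

Note that the base word corresponds to taking all exponents equal to zero. Terms can be enumerated together with their values, so one can search for a certificate.

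\subsection{Soundness of certificates}

A value is computed from base words, but it has to describe runs on long expansions. Finite groups connect the two.

\begin{claim}\label{claim:group}
Let $\theta:B^*\to G$ be a morphism into a finite group, and let $x$ be an expansion of $E$ whose exponents are multiples of $|G|$. Then $\theta(f(x))=\theta(f(w(E)))$. Moreover, for each $(p,q)\in[E]$ there are runs from $p$ to $q$ on $w(E)$ and on $x$ whose outputs have the same image under $\theta$.
\end{claim}
\begin{claimproof}
We use induction on $E$. Letters and concatenations are immediate. Let $E=E_1H^\sharp E_2$ with $[H]=e$, and let $x=x_1y^Nx_2$ be its expansion. The first assertion follows from $\theta(f(y))^N=1$. For $(p,q)\in[E]$, choose $r$ with $(p,r),(r,r),(r,q)\in e$. Induction provides runs from $p$ to $r$ on $w(E_1)$ and $x_1$, and from $r$ to $q$ on $w(E_2)$ and $x_2$, with matching images. It also provides a loop at $r$ on $y$. Repeating this loop $N$ times contributes the identity of $G$.
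\end{claimproof}

Call a run \emph{$\tau$-tight} if each of its factors has cost at most $\tau$.

\begin{claim}\label{claim:tight}
For each term $E$ there is $g\ge1$ such that the following holds for all $\tau\in\N$. Let $x$ be an expansion of $E$ whose exponents are multiples of $g$ and at least $|Q|(\tau+1)$. If there is a $\tau$-tight run from $p$ to $q$ on $x$, then $(p,q)\in[E]$.
\end{claim}
\begin{claimproof}
Consider each occurrence of some $H^\sharp$ in $E$, and each state that has a loop on $w(H)$ but is not good for it. The output of this loop and $f(w(H))$ have non-conjugate images in some finite group. Taking a direct product, we get a single morphism $\theta:B^*\to G$ that keeps all these finitely many pairs non-conjugate. Put $g=|G|$.

We prove the assertion for all subterms of $E$, by induction. Letters and concatenations are immediate. Consider $E_1H^\sharp E_2$ with $[H]=e$, and a $\tau$-tight run from $p$ to $q$ on its expansion $x_1y^Nx_2$. Let $r_0,\dots,r_N$ be the states at the boundaries of the copies of $y$. By induction, the pairs $(p,r_0)$, $(r_{i-1},r_i)$ and $(r_N,q)$ belong to $e$. Some state $r$ occurs at least $\tau+2$ times among the $r_i$. Hence $(p,r),(r,r),(r,q)\in e$, and there is a loop at $r$ on $y^n$ of cost at most $\tau$, for some $n>\tau$.

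By \Cref{claim:group}, there are loops at $r$ on $y$ and on $w(H)$, with outputs $\beta$ and $\beta_0$ such that $\theta(\beta)=\theta(\beta_0)$. By (N2), the loop on $y^n$ writes $\beta^n$. So $d_l(f(y)^n,\beta^n)<n$, and $f(y)\sim\beta$ by \Cref{prop:power}. Therefore $\theta(f(w(H)))=\theta(f(y))$ is conjugate to $\theta(\beta_0)$ in $G$. By the choice of $\theta$, the state $r$ is good for $w(H)$, and so $(p,q)\in e\langle w(H)\rangle$.
\end{claimproof}

A run of small cost need not be tight, since it can fall behind $f$ in one loop and catch up in another. We prevent this by giving the exponents different orders of growth.

\begin{lemma}\label{lem:sound}
If there is a certificate, then $\rd(\calT,\calS)=\infty$.
\end{lemma}
\begin{proof}
Let $E$ be a certificate, and take $g$ from \Cref{claim:tight}. Number the occurrences of $\sharp$ from $1$ to $t$. Let $x_n$ be the expansion in which occurrence $i$ has exponent $(gn)^{2^i}$. It suffices to show, for each $j$ and $k$, that $\calU_j$ has no accepting run of cost at most $k$ on $x_n$ when $n$ is large.

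Let $D(x)=\lambda_j(x)-|f(x)|$, a morphism into $(\mathbb Z,+)$. For $i\in[t]$, let $c_i$ be the sum of $D$ over the letter occurrences of $E$ whose innermost enclosing $\sharp$ is $i$. Let $c_0$ be the sum over the remaining occurrences. Then
\[
D(x_n)=c_0+\sum_{i\in[t]}c_i\,(gn)^{s_i},
\]
where $s_i$ is the sum of $2^{i'}$ over $i'=i$ and all occurrences $i'$ that enclose $i$. The numbers $s_i$ are positive and pairwise distinct.
\begin{description}
\item[Case 1: $c_i\ne0$ for some $i\ge1$.] Then $|D(x_n)|$ tends to infinity. By (N3), every accepting run of $\calU_j$ on $x_n$ costs at least $|D(x_n)|-c$.
\item[Case 2: $c_1=\dots=c_t=0$.] Then $D$ vanishes on the expansions of every iterated subterm. By induction on terms, $|D|$ is at most $c_E$ on all prefixes of $x_n$, where $c_E$ is the sum of $|D|$ over the letter occurrences of $E$. By (N3) and \Cref{prop:cut}(2), an accepting run of $\calU_j$ on $x_n$ of cost at most $k$ is $\tau$-tight for $\tau=3k+2(c+c_E)$. For large $n$, \Cref{claim:tight} puts its endpoints in $[E]\cap(I\times F)$, which is empty.\qedhere
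\end{description}
\end{proof}

\subsection{Completeness of certificates}

We now show that every nonempty word is the base word of a term whose value is realised by runs of bounded cost. The values of terms form a finite semigroup $M$. Let $M^1$ be $M$ with an identity adjoined. For $e\in M$, let $W_e$ be the set of base words of the terms of value $e$. Then $W_eW_{e'}\subseteq W_{ee'}$. By \Cref{claim:group}, every pair in $e$ is joined by a run on every word of $W_e$.

An idempotent $e\in M$ is \emph{stable} if $e\langle y\rangle=e$ for all $y\in W_e$. For an unstable idempotent $e$, fix $y\in W_e$ with $e\langle y\rangle\ne e$ and put $e^\sharp=e\langle y\rangle$. By the third rule for terms,
\begin{equation}\label{eq:sharp}
e^\sharp\in M\qquad\text{and}\qquad W_eW_e\subseteq W_{e^\sharp}.
\end{equation}
These objects serve only in the proof, and the algorithm does not compute them.

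\begin{claim}\label{claim:stable}
There is a constant $\kappa$ such that, for every stable $e$, every $(r,r)\in e$ and every $y\in W_e$, the loops at $r$ on $y$ cost at most $\kappa$.
\end{claim}
\begin{claimproof}
Fix $e$ and $r$. For $y\in W_e$, let $\beta_y$ be the output of the loops at $r$ on $y$. Since $(r,r)\in e\langle y\rangle$, there is a state $s$, good for $y$, with $(r,s),(s,s),(s,r)\in e$. Let $\alpha,\beta',\gamma$ be the outputs of runs on $y$ that join these three pairs. Applying (N2) to two loops at $r$ on $y^3$ gives $\beta_y\alpha\gamma=\alpha\beta'\gamma$. Thus $\beta_y\alpha=\alpha\beta'$, and so $\beta_y\sim\beta'\sim f(y)$.

The set $W_e$ is closed under concatenation, and $\beta_{yy'}=\beta_y\beta_{y'}$ by (N2). Hence \Cref{prop:witness} applies to $\{(f(y),\beta_y)\mid y\in W_e\}$. Take the largest bound over the finitely many $e$ and $r$.
\end{claimproof}

\begin{claim}\label{claim:drop}
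If $e$ is unstable, then $M^1e^\sharp M^1\subsetneq M^1eM^1$.
\end{claim}
\begin{claimproof}
The inclusion follows from \eqref{eq:absorb}. Suppose that $e=se^\sharp t$ with $s,t\in M^1$. Then $e=(ese)e^\sharp(ete)$ in the finite monoid $eM^1e$, whose identity is $e$. In a finite monoid, every factor of the identity is invertible. So $(e^\sharp)^n=e$ for some $n\ge1$. But \eqref{eq:absorb} gives $(e^\sharp)^n\subseteq e^\sharp\subsetneq e$.
\end{claimproof}

With these two claims in hand, we can use the induction on ideals that is familiar from limitedness proofs~\cite{Simon94,Colcombet13}. A \emph{piece} is a pair $(x,e)$ with $x\in W_e$. It is \emph{$b$-cheap} if every pair in $e$ is joined by a run on $x$ of cost at most $b$. Pieces are multiplied componentwise, and their cost bounds add up. A sequence of pieces is \emph{smooth} if it has no two adjacent nonempty intervals whose products have the same unstable idempotent value.

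\begin{claim}\label{claim:smooth}
For every $b$ there is $b'$ such that the product of any nonempty smooth sequence of $b$-cheap pieces is $b'$-cheap.
\end{claim}
\begin{claimproof}
Apply \Cref{th:simon} to the sequence of values. As the height is bounded, it suffices to show that a node whose children are $a$-cheap is $(2a+\kappa)$-cheap. This is clear for two children. Otherwise the children are $(x_1,e),\dots,(x_n,e)$ with $n\ge3$ and $e$ idempotent, and $e$ is stable by smoothness. Given $(p,q)\in e$, choose $r$ as in \eqref{eq:idem}. Go from $p$ to $r$ on $x_1$, loop at $r$ on $x_2\cdots x_{n-1}\in W_e$, and go from $r$ to $q$ on $x_n$. By \Cref{claim:stable}, this can be done at cost at most $2a+\kappa$.
\end{claimproof}

\begin{claim}\label{claim:ideal}
For every ideal $J$ of $M$ and every $b$ there is $b''$ with the following property. If $(x_1,e_1),\dots,(x_n,e_n)$ are $b$-cheap pieces with $n\ge1$ and all $e_i\in J$, then there is a $b''$-cheap piece with word $x_1\cdots x_n$.
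\end{claim}
\begin{claimproof}
We use induction on $|J|$. Let $b'$ be given by \Cref{claim:smooth}. If $J$ contains no unstable idempotent, the sequence is smooth and we are done. Otherwise, let $J'\subseteq J$ be the ideal generated by the elements $e^\sharp$ with $e\in J$ unstable. Choose an unstable $e\in J$ for which $M^1eM^1$ is maximal. By \Cref{claim:drop}, $e\notin J'$. So $J'\subsetneq J$.

From left to right, repeatedly cut off the shortest prefix of the sequence that is not smooth. What remains at the end is smooth, and possibly empty. Each segment cut off has the form $\sigma_0\sigma_1\sigma_2$, where $\sigma_0$ may be empty, and the products of $\sigma_1$ and $\sigma_2$ are $(y_1,e)$ and $(y_2,e)$ for an unstable $e\in J$. The sequences $\sigma_0$ and $\sigma_1$ are smooth, and so is $\sigma_2$ without its last piece. Hence $(y_1y_2,e)$ is $(2b'+b)$-cheap. By \eqref{eq:sharp}, $(y_1y_2,e^\sharp)$ is a piece, and it satisfies the same bound because $e^\sharp\subseteq e$. Multiplying on the left by the product of $\sigma_0$ turns the segment into a single $(3b'+b)$-cheap piece with value in $J'$.

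Apply the induction hypothesis to the sequence of these new pieces, if there are any. Then multiply by the product of the smooth remainder, if it is nonempty.
\end{claimproof}

\begin{lemma}\label{lem:complete}
If there is no certificate, then $\rd(\calT,\calS)<\infty$.
\end{lemma}
\begin{proof}
The pieces $(a,[a])$ with $a\in\Gamma$ are $b$-cheap for some $b$. By \Cref{claim:ideal} with $J=M$, there is $b''$ such that every $x\in\Gamma^+$ is the word of a $b''$-cheap piece $(x,e)$. As there is no certificate, $e$ meets $I\times F$. So $x$ has an accepting run of cost at most $b''$.
\end{proof}

This completes the proof of \Cref{th:relative}, and with it that of \Cref{th:tame}.

\section{Edit distance of letter-to-letter transducers}

Letter-to-letter transducers have length-degree at most one, so each inequality $d(\calT,\calS)\le k$ is decidable for them. We show that finiteness is nevertheless undecidable, whereas sublinear growth is decidable.

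\subsection{Undecidability of finiteness}

We write $\id_L$ for the identity function restricted to a language $L$.

\begin{theorem}\label{th:undec}
There is a fixed letter-to-letter transducer $\calS$, whose relation is total and prefix-closed, for which the following problems are undecidable, for each $d\in\{d_l,d_{lcs},d_{dl}\}$.
\begin{enumerate}
\item Given a regular language $L$, is $\rd(\id_L,\calS)<\infty$?
\item Given a letter-to-letter transducer $\calT$, is $d(\calT,\calS)<\infty$?
\end{enumerate}
Both problems are complete for the recursively enumerable sets.
\end{theorem}

Delaying a word by $\delta$ positions costs at most $2\delta$ edits. An automaton that reads a word together with its delayed copy can check a computation whose configurations have length $\delta$. Kuperberg and Martens~\cite{KM20} use a related link between bounded displacement and bounded space for resynchronisers. Our specification forbids computations that run out of space, so a delay should be safe exactly when it exceeds the space that the machine needs.

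This alone does not work. Any forbidden pair of words can be forged under every large delay, by placing its two words far apart in the input. To prevent forgery we separate computations by gaps, and let the output cancel all later checks by overwriting one entire gap. Overwriting is cheap precisely when the gap is short.

\subparagraph*{Checking computations.}
Fix a deterministic Turing machine $\calM$ with tape cells $1,2,\dots$, blank symbol $\blank$ and initial state $q_0$. On input $z\in\{0,1\}^*$ it starts at cell $1$ with tape $\triangleright z\$\blank\blank\cdots$, and it never moves left of cell $1$. We choose $\calM$ so that its halting set is complete for the recursively enumerable sets, and so that it visits every cell whenever it does not halt. A universal machine that visits a new cell after each simulated step will do.

A \emph{row} is a word $c\#$, where $c$ is a sequence of tape symbols exactly one of which is paired with a state, and $\#$ is a new symbol. A row is \emph{full} if the head is on its last cell. We write $r\vdash r'$ if the rows have equal length and $\calM$ goes from $r$ to $r'$ in one step. Put $\iota_z=(q_0,\triangleright)z\$$. The \emph{initial} rows are those of the form $\iota_z\blank^i\#$. Let $\Sigma$ be the alphabet of rows, and put $A=\Sigma\cup\{\square\}$ and $B=A\cup\{\lozenge\}$, with two new symbols.

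A pair $(h,v)\in\Sigma^+\times B^+$ with $|h|=|v|$ is \emph{faulty} if one of the following holds.
\begin{description}
\item[(F1)] Some $\iota_z$ is a proper prefix of $h$, and $v$ does not begin with $\square^{|\iota_z|+1}$.
\item[(F2)] For some $t\ge1$ and some rows $r_i,r'_i$, the word $h$ begins with $r_0r_1\cdots r_t$ and $v$ begins with $\square^{|r_0|}r'_0\cdots r'_{t-1}$, where $r_0$ is initial, $r_t$ is full, and $r'_{i-1}\vdash r_i$ for all $i\in[t]$.
\end{description}
In (F2), the rows $r'_{i-1}$ and $r_i$ occupy the same positions, and $\vdash$ is a local condition. So a finite automaton over $\Sigma\times B$ recognises the faulty pairs. For $\delta\ge1$, let $D_\delta(u)$ be the prefix of $\square^\delta u$ of length $|u|$.

\begin{claim}\label{claim:machine}
If $\calM$ halts on $z$, there is $\delta\ge1$ such that $(h,D_\delta(h))$ is faulty for no $h\in\iota_z\Sigma^*$. Otherwise, for every $\delta>|\iota_z|$ there is $h\in\iota_z\Sigma^*$ such that $(h,D_\delta(h))$ is faulty.
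\end{claim}
\begin{claimproof}
If $\calM$ halts, choose $\delta>|\iota_z|$ such that cell $\delta-1$ is never visited. Then (F1) fails. Suppose that (F2) holds. Counting the leading symbols $\square$ gives $|r_0|=\delta$, so $r'_0\cdots r'_{t-1}$ is a prefix of $h$. Each row ends at its only $\#$, so $r'_i=r_i$ for $i<t$. Hence $r_0\vdash\dots\vdash r_t$ is a computation on $z$ that visits cell $\delta-1$, a contradiction.

If $\calM$ does not halt, let $h=r_0\cdots r_t$ list its configurations, as rows of length $\delta$, up to the first full one. Since $\delta-1\ge2$, we have $t\ge1$, and (F2) holds.
\end{claimproof}

\subparagraph*{The specification.}
A \emph{block} of $u\in A^*$ is a maximal nonempty factor over $\Sigma$. A \emph{gap} is the factor in $\square^+$ between two consecutive blocks. Let $v\in B^*$ have the same length as $u$. A block is \emph{faulty} if it forms a faulty pair with the factor of $v$ at the same positions. A gap is \emph{paid} if $v$ has $\lozenge$ at all its positions. Define
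\[
\calS=\{(u,v)\mid |u|=|v|\text{, and every faulty block has a paid gap somewhere to its left}\}.
\]
A finite automaton over $A\times B$ recognises this relation. It is prefix-closed, since an extension of a faulty pair is faulty. It is total, since $\square^{|u|}\in\calS(u)$. Let $L_z\subseteq A^*$ be the regular language of the words all of whose blocks begin with $\iota_z$.

\begin{lemma}\label{lem:reduction}
$\rd(\id_{L_z},\calS)<\infty$ iff $\calM$ halts on $z$.
\end{lemma}
\begin{proof}
($\Leftarrow$) Take $\delta$ from \Cref{claim:machine}, and let $u\in L_z$. Start with $v=D_\delta(u)$. If $u$ has a gap shorter than $\delta$, overwrite $v$ with $\lozenge$ at the positions of the leftmost such gap. Then $d_l(u,v)\le3\delta$. A block $h$ with no paid gap to its left is either the first block, or follows a gap of length at least $\delta$. In both cases $v$ carries $D_\delta(h)$ at its positions, so it is not faulty. Thus $v\in\calS(u)$.

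($\Rightarrow$) Suppose that $\calM$ does not halt on $z$, and fix $k$. We define a word $h_\delta$ for each integer $\delta$ with $|\delta|\le k$. If $\delta>|\iota_z|$, it is the word given by \Cref{claim:machine}. Otherwise $h_\delta=\iota_z\blank^{k+1}$. Put
\[
G=\square^{k+1},\qquad X=G\,h_{-k}\,G\,h_{-k+1}\,G\cdots G\,h_k\,G,\qquad u=X^{k+1}\in L_z.
\]
Suppose that $v\in\calS(u)$ and $d_l(u,v)\le k$. Then $v$ contains at most $k$ symbols $\lozenge$, so no gap is paid. By \Cref{prop:cut}(1), some copy of $X$ occurs in $v$, displaced by some $\delta$ with $|\delta|\le k$. Because $X$ begins and ends with $G$, we have $v[i]=u[i-\delta]$ at every position $i$ of the block $h_\delta$ in that copy.

If $\delta>|\iota_z|$, then $v$ carries $D_\delta(h_\delta)$ on this block, so the block is faulty. Otherwise, at position $|\iota_z|+1$ of the block, $v$ carries the letter $h_\delta[|\iota_z|+1-\delta]\in\Sigma$, so (F1) holds. Both cases contradict $v\in\calS(u)$. Since $k$ was arbitrary, the relative distance is infinite.
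\end{proof}

\begin{proof}[Proof of \Cref{th:undec}]
\Cref{lem:reduction} reduces the halting problem to (1). For (2), take $\calT=\calS\cup\id_{L_z}$, for which $d(\calT,\calS)=\rd(\id_{L_z},\calS)$. Both problems are recursively enumerable by \Cref{lem:threshold}.
\end{proof}

It follows that no computable function of the sizes of two letter-to-letter transducers bounds their distance when it is finite. Such a bound, with \Cref{lem:threshold}, would decide finiteness.

\begin{corollary}\label{cor:reflexive}
Almost reflexivity of synchronous relations under edit distance is undecidable, even for letter-to-letter relations.
\end{corollary}
\begin{proof}
A relation $R$ is almost reflexive iff $\rd(\id_{\dom(R)},R)$ and $\rd(\id_{\dom(R^{-1})},R^{-1})$ are both finite. Take new letters $\alpha,\beta$. Let $R$ consist of the pairs $(\alpha u,\alpha v)$ with $u\in L_z$ and $v\in\calS(u)$, and of the pairs $(\beta v,\alpha v)$ and $(\beta v,\beta v)$ with $v\in B^*$. Every word of the range is within one substitution of a preimage, and every $\beta v$ is related to itself. So $R$ is almost reflexive iff $\rd(\id_{L_z},\calS)<\infty$.
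\end{proof}

\subsection{Deciding sublinear growth}

In \Cref{lem:reduction}, the inputs that force $k$ edits are much longer than $k$. We now show that the problem becomes decidable if any vanishing proportion of edits is tolerated. Per-letter costs of this kind were studied for regular languages in~\cite{BPR14}. Let $d_{\le n}(\calT,\calS)$ be the distance between the restrictions of $\calT$ and $\calS$ to inputs of length at most $n$.

\begin{theorem}\label{th:sublinear}
For letter-to-letter transducers $\calT$ and $\calS$, the function $d_{\le n}(\calT,\calS)$ is either $o(n)$ or $\Omega(n)$, and it is decidable which.
\end{theorem}

We may assume that the domains are equal, and we treat the two directions separately. Apply the construction of \Cref{lem:normal} with $m=1$ and without an end marker. It preserves input lengths and gives a letter-to-letter morphism $f$ and a letter-to-letter transducer $\calU$, which need not satisfy (N2). We must estimate the least cost of an accepting run of $\calU$ on words of length at most $n$.

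Let $\mu(x)\subseteq Q\times Q$ be the set of pairs joined by a run on $x$. For an idempotent $e\in\mu(\Gamma^+)$, the language $K_e=\{x\in\Gamma^+\mid\mu(x)=e\}$ is regular and closed under concatenation. A \emph{class} of $e$ is a nonempty set of the form $C=\{s\mid(r,s),(s,r)\in e\}$. Let $R_C$ be the set of input--output pairs of the runs that start and end in $C$.

Write $u[i;\ell]$ for $u[i+1]\cdots u[i+\ell]$. For $\delta\in\mathbb Z$, a \emph{$\delta$-obstacle} for $C$ is a word $xyx'$ with $x,y,x'\in K_e$ such that
\[
v=f(xyx')\bigl[|x|+\delta;|y|\bigr]\ \text{ is defined and }\ (y,v)\notin R_C.
\]
A \emph{cyclic} $\delta$-obstacle is defined in the same way, with positions read modulo $|xyx'|$. The class $C$ is \emph{free} if for some $\delta$ it has no $\delta$-obstacle.

\begin{lemma}\label{lem:free}
It is decidable whether a class of $e$ is free. Moreover, there is a word $\omega_e\in K_e$ that can be factorised as a cyclic $\delta$-obstacle for $C$, for every non-free class $C$ of $e$ and every $\delta\in\mathbb Z$.
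\end{lemma}
\begin{proof}
Compute the greatest common divisor $\pi$ of the lengths in $K_e$, and a number $\ell_0\ge1$ such that $K_e$ has a word of every length that is a multiple of $\pi$ and at least $\ell_0$. We use such words as padding.

For a given $\delta$, the existence of a $\delta$-obstacle is an emptiness question for a finite automaton that stores $|\delta|$ letters. If some $\delta$ with $0\le\delta<\pi$ has no obstacle, then $C$ is free. Otherwise, for each residue modulo $\pi$ we obtain words $y,z\in K_e$ and a position $i$ of that residue such that $(y,f(z)[i;|y|])\notin R_C$; here $z$ is the whole obstacle. Let $\delta_0$ bound $|y|+|z|+\ell_0$ for these words.

Suppose that $\delta\equiv i\pmod\pi$ and $|\delta|\ge\delta_0$. Place a copy of $z$ so that it starts $\delta-i$ positions after the start of a copy of $y$. The two words are separated by a multiple of $\pi$ that is at least $\ell_0$. Padding between and around them gives a $\delta$-obstacle. So it remains only to test the values $|\delta|<\delta_0$, and freeness is decidable.

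For each non-free $C$ and each $\delta$, we now have a \emph{pattern} that produces a $\delta$-obstacle. It consists of one word of $K_e$ (if $|\delta|<\delta_0$) or of two words of $K_e$ at a prescribed distance, and all these words come from a fixed finite set. Choose a large multiple $\ell$ of $\pi$, and divide the positions into \emph{slots} of length $\ell$. Each pattern can be placed, starting at a multiple of $\pi$, so that each of its words lies inside a slot and at least $\ell_0$ away from the ends of that slot. Indeed, only boundedly many of the $\ell/\pi$ translates are excluded. Fill the rest of these slots with padding. The pattern is then realised by prescribing words of $K_e\cap\Gamma^\ell$ in slots $a$ and $a+j$. Here $a$ is arbitrary, $|j|\le|\delta|/\ell+2$, and there is just one prescription if $j=0$.

Let $\omega$ be a concatenation of $n$ independent uniformly random words from $K_e\cap\Gamma^\ell$, a set of size $N$, say. It suffices to consider $|\delta|\le n\ell/2$, and then $|j|<n$ for large $n$. Among the sets $\{a,a+j\}$ modulo $n$, at least $n/3$ are pairwise disjoint. So a given pattern is absent with probability at most $(1-N^{-2})^{n/3}$. There are $O(n)$ pairs $(C,\delta)$ to consider. For large $n$, some $\omega$ therefore contains all the patterns.
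\end{proof}

Define
\[
e^\flat=\{(p,q)\mid(p,r),(r,q)\in e\text{ for some $r$ in a free class of }e\}.
\]
Let $M^\flat$ be the semigroup generated by the relations $\mu(a)$ with $a\in\Gamma$ and the relations $e^\flat$. It is computable by \Cref{lem:free}, so the next lemma proves \Cref{th:sublinear}.

\begin{lemma}
If some element of $M^\flat$ is disjoint from $I\times F$, then there are words of length $O(n)$ on which every accepting run costs $\Omega(n)$. Otherwise every word $w\in\Gamma^+$ has an accepting run of cost $o(|w|)$.
\end{lemma}
\begin{proof}
\emph{Lower bound.} Consider a run from $p$ to $q$ on $\omega_e^n$ of cost less than $n-|Q|-1$. We show that $(p,q)\in e^\flat$. On all but at most $|Q|-1$ copies of $\omega_e$, the run starts and ends in one class of $e$. By \Cref{prop:cut}(1), there is such a copy, other than the first and the last, on which the output is a factor of $f(\omega_e)^n$. Let $C$ be its class. The output on this copy is $f(\omega_e)$ shifted cyclically by some $\delta$. For every factorisation $\omega_e=xyx'$ over $K_e$, the states before and after $y$ also lie in $C$. Hence no such factorisation is a cyclic $\delta$-obstacle for $C$. So $C$ is free, and $(p,q)\in e^\flat$.

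Now write an element disjoint from $I\times F$ as a product of generators. Replace each $\mu(a)$ by $a$ and each $e^\flat$ by $\omega_e^n$. By \Cref{prop:cut}(2), an accepting run of cost $k$ on the resulting word is $3k$-tight. The previous paragraph then forces $3k\ge n-|Q|-1$.

\emph{Upper bound.} A \emph{triple} is a word $xyx'$ with $x,y,x'\in K_e$ for some idempotent $e$. Give it weight $|x|+|x'|$, and give a single letter weight $1$. We first show that for each $\varepsilon>0$ there is $b$ such that every $w$ has a factorisation into letters and triples of total weight at most $\varepsilon|w|+b$.

Apply \Cref{th:simon} to the images under $\mu$ of the letters of $w$, and use induction on the height. Leaves and binary nodes are immediate. Consider a node with children $x_1,\dots,x_m\in K_e$, each of which has a factorisation of weight at most $\varepsilon|x_i|+b$. Call a child \emph{short} if its length is less than $b/\varepsilon$. If there are short children, the interval from the first one to the last is either a triple or consists of at most two short children. In both cases it has a factorisation of weight at most $2b/\varepsilon$. Each child $x_i$ outside this interval contributes at most $2\varepsilon|x_i|$. Since the height is bounded and $\varepsilon$ is arbitrary, the assertion follows.

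Given such a factorisation, replace each letter $a$ by $\mu(a)$ and each triple over $K_e$ by $e^\flat$. The product lies in $M^\flat$, so it meets $I\times F$. It remains to realise each pair $(p,q)\in e^\flat$ on a triple $xyx'$ at a cost proportional to its weight. Let $C$ be a free class that witnesses $(p,q)\in e^\flat$, and fix $\delta$ for which $C$ has no obstacle. Surrounding $y$ by long words of $K_e$ shows that some run on $y$ starts and ends in $C$ and costs at most $2|\delta|$. Since $\mu(x)=\mu(x')=e$, this run extends to a run from $p$ to $q$ on $xyx'$, of cost at most $|x|+|x'|+2|\delta|$. There are finitely many classes, so the total cost is at most a constant times the total weight.
\end{proof}

\section{Discussion and conclusion}

We have shown that the edit distance is computable whenever one of the two transducers has polynomially many outputs of boundedly many lengths. Without the bound on lengths, equivalence is already undecidable. Without the bound on outputs, equivalence remains decidable but the distance becomes uncomputable. For letter-to-letter transducers, one can decide whether the distance is at most $k$ and whether it is $o(n)$, but not whether it is $O(1)$.

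Insertions and deletions are essential to the last statement. The relative Hamming distance between letter-to-letter transducers is the supremum of the values of a distance automaton, so its finiteness is decidable~\cite{Hashiguchi90,CP02}.

Some questions remain. The algorithm of \Cref{th:tame} runs two searches in parallel, and we give no complexity bound for it. Such a bound would require controlling the size of the smallest certificate. Our results show that neither condition in the definition of tameness can be removed, but they leave open intermediate classes, such as transducers whose number of outputs is unbounded but sublinear. We also do not know whether \Cref{th:sublinear} extends to all transducers of finite length-degree.

\end{document}
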